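\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of the modular Witt algebra]{Computation of cohomology of the modular Witt algebra with coefficients in tensor densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

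\subjclass[2020]{Primary 17B56; Secondary 17B50, 17B66}

\begin{abstract}
We determine the cohomology of the $p$-dimensional Witt algebra with coefficients in its modules of tensor densities, in any given degree, for all sufficiently large primes $p$. Its Poincar\'e series does not depend on $p$, and is the product of a series defined in characteristic zero and a universal rational function. In particular, the dimensions of the adjoint and coadjoint cohomology are given by Fibonacci numbers.
\end{abstract}

\keywords{Witt algebra, modular Lie algebras, deformation cohomology, Goncharova's theorem, basic complex, energy operator, ultraproducts.}

\maketitle

\section{Introduction}\label{sec:1}

In characteristic zero, the cohomology of vector fields on the line has been understood since the work of Gelfand, Fuks and Goncharova; see \cite{F86}. Recall that the Lie algebra $W_1=\mb Q[x]\partial_x$ has the basis $e_i=x^{i+1}\partial_x$ ($i\ge-1$), and is graded by giving $e_i$ the \emph{weight} $i$. Let $L_k$ be the span of the $e_i$ with $i\ge k$. The cohomology of $W_1$ with coefficients in formal $\la$-densities reduces to the weight $\la$ part of the cohomology of $L_1$. Goncharova's theorem \cite{Go73} states that, for $q\ge1$, the space $H_q(L_1)$ is two-dimensional, with weights
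\begin{equation}\label{eq:gon}
(3q^2\pm q)/2\,.
\end{equation}
In particular, the cohomology with coefficients in formal vector fields, which is the case $\la=-1$, vanishes in all degrees.

The counterpart of $W_1$ in characteristic $p\ge5$ is the \emph{Witt algebra}
$$
W=\Der\bigl(\mb F_p[x]/(x^p)\bigr)\,,
$$
the first example of a non-classical simple Lie algebra. It acts on the $p$-dimensional modules $\mc F_\la$ of \emph{tensor densities}, $\la\in\mb F_p$. The adjoint module is $\mc F_{-1}$ and the coadjoint module is $\mc F_2$. By Chang's classification \cite{Ch41}, the $\mc F_\la$ with $\la\ne0,1$ are simple, and they exhaust the restricted simple $W$-modules, apart from two modules of dimensions $1$ and $p-1$.

The cohomology $H^q(W,\mc F_\la)$ has been studied for $q\le2$, where it describes derivations, extensions and deformations; see \cite{DK80,Dz85,V08}. These results already differ from those in characteristic zero: for instance, $H^2(W,W)$ is one-dimensional. For general $q$, there is a reduction to the stabilizer of the origin \cite{Dz90,FS91}. As far as we know, the modular counterpart of Goncharova's theorem that is needed to complete the computation has not been found, even for the adjoint module.

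In the present paper, we solve this problem in every degree $q$, for all primes $p$ that are large compared with $q$. To state the answer, define for $\la\in\mb Z$ the series
\begin{equation}\label{eq:Q}
Q_\la(z)=\sum_{i,j\ge0}\dim H_i(L_1,S^jW_1)_\la\;z^{i+2j}\,,
\end{equation}
where the subscript $\la$ stands for the part of weight $\la$. Each coefficient is computed by a finite-dimensional complex over $\mb Q$, and the terms with $j=0$ are given by \eqref{eq:gon}. Our main result (Theorem \ref{thm:main}) says that $\dim H^q(W,\mc F_\la)$ is the coefficient of $z^q$ in
\begin{equation}\label{eq:P}
P_\la(z)=\frac{(1+z)^2(1-z)}{1-z-z^2}\,Q_\la(z)
\end{equation}
if $\la$ is the residue of an integer in a range that depends only on $q$, and that $H^q(W,\mc F_\la)=0$ for all other $\la\in\mb F_p$.

We find $Q_\la$ in closed form for all $\la\le2$. This gives the adjoint and coadjoint cohomology (Corollary \ref{cor:fib}): for $q\ge1$ and $p$ large,
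\begin{equation}\label{eq:fib}
\dim H^q(W,W)=F_{q-1}+\delta_{q,3}\,,\qquad \dim H^q(W,W^*)=F_{q+1}\,,
\end{equation}
where $F_0=0$, $F_1=1$, $F_2=1,\dots$ are the Fibonacci numbers. Thus the deformation cohomology, which vanishes for formal vector fields in characteristic zero, grows exponentially with the degree. We also obtain the Betti numbers of the nilpotent subalgebra of $W$ that corresponds to $L_1$ (Corollary \ref{cor:nil}). Fibonacci numbers were found earlier by Millionshchikov \cite{Mi01}, as the stable Betti numbers of the quotients $L_1/L_n$ in characteristic zero.

For the proof, we resolve $W$ by a differential graded Lie algebra of polynomial vector fields. Its cochains are assembled from a \emph{basic complex} of differential polynomials, in the sense of \cite{BKV99}. As in \cite{F86} and \cite{BDSK20}, Cartan's formula for the energy operator confines the cohomology of the basic complex to a single weight. This cohomology goes back to Gelfand, Feigin and Fuks \cite{GFF74}, and was determined for any number of variables by Khoroshkin \cite{Kh16}; we include a short proof of the case that we need.

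We then pass from the basic complex to the global one by filtering cochains by their supports. This method is due to Gelfand and Fuks \cite{GF69}. It was developed by Haefliger \cite{Ha76}, by Bott and Segal \cite{BS77}, by Tsujishita \cite{Ts81} for nontrivial coefficients, and by Hennion and Kapranov \cite{HK23} for algebraic varieties, always in characteristic zero. We apply it to an ultraproduct of polynomial rings over the fields $\mb F_p$, using a flatness theorem of van den Dries and Schmidt \cite{DS84}. The denominator in \eqref{eq:P} comes from a free Lie algebra with one generator in each degree $\ge2$.

The use of ultraproducts means that we obtain no explicit bound for $p$ in terms of $q$. We do not give a closed formula for $Q_\la$ when $\la\ge3$, and we do not treat the two simple modules of dimensions $1$ and $p-1$.

All graded spaces obey the Koszul sign rule. We write $\mb F=\mb F_p$; the dimensions that we compute are unchanged by field extension. A statement or construction in characteristic $p$ is said to hold \emph{stably} if, for each $m$, it holds in degrees $\le m$ for all but finitely many $p$. For example, a complex over $\mb Q$ that is finite-dimensional in each degree can be stably reduced modulo $p$ after choosing bases, and its Betti numbers are stably preserved.

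\section{The Witt algebra and its resolution}\label{sec:2}

This section contains two reductions. We pass from $W$ to the stabilizer of the origin, and then replace the stabilizer by a differential graded Lie algebra built from polynomials.

\subsection{Tensor densities}

Let $\mc O=\mb F[x]/(x^p)$, so that $W=\mc O\partial_x$. The module $\mc F_\la$ is the space $\mc O$ with the action
$$
(f\partial_x)\cdot g=fg'+\la f'g\,.
$$
The coefficient of $x^{p-1}$ in the product is a perfect invariant pairing between $\mc F_\la$ and $\mc F_{1-\la}$; hence $W^*\simeq\mc F_2$. Let
$$
W_{(0)}=x\,\mc O\partial_x\,,\qquad W_{(1)}=x^2\mc O\partial_x\,,
$$
and let $\mb F_\la$ be the one-dimensional $W_{(0)}$-module on which $f\partial_x$ acts as $\la f'(0)$.

\begin{lemma}[\cite{Dz90,FS91}]\label{lem:shapiro}
For all\/ $q$ and\/ $\la$, we have
$$
H^q(W,\mc F_\la)\simeq H^q(W_{(0)},\mb F_\la)\oplus H^{q-1}(W_{(0)},\mb F_\la)\,.
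$$
\end{lemma}
\begin{proof}
By the PBW theorem, the coinduced module $J=\Hom_{U(W_{(0)})}(U(W),\mb F_\la)$ is the space of all sequences in $\mb F$, and $\partial_x$ acts on it as the shift. The element $\partial_x^p$ is central in $U(W)$, so it is a surjective endomorphism of $J$. Evaluation at $0$ induces the $W$-module map $g\mapsto(g^{(i)}(0))_{i\ge0}$, which identifies $\mc F_\la$ with the kernel of this endomorphism. A central element of the augmentation ideal acts by zero on cohomology. The claim now follows from the long exact sequence and Shapiro's lemma.
\end{proof}

\subsection{Chevalley--Eilenberg complexes}\label{sec:2.2}

Our dg Lie algebras $\mf a$ are homologically graded, in degrees $\ge0$. The chain complex of $\mf a$ is the dg coalgebra
$$
C_\bullet(\mf a)=\bigoplus_{n\ge0}\bigl(\mf a[1]^{\otimes n}\bigr)_{S_n}\,,\qquad \mf a[1]_m=\mf a_{m-1}\,,
$$
and its dual $C^\bullet(\mf a)$ is a commutative dg algebra. Cochains with coefficients in a character $\chi$ of $\mf a$ form the complex $(C^\bullet(\mf a),d+\chi)$.

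A chain of degree $m$ has at most $m$ factors. Hence the following two standard facts \cite{Q69} remain valid in characteristic $p$, in degrees $<p-1$:
\begin{enumerate}[(i)]
\item a quasi-isomorphism of dg Lie algebras induces an isomorphism in cohomology, with coefficients in any character of the target;
\item morphisms of augmented dg coalgebras $C_\bullet(\mf a)\to C_\bullet(\mf b)$ correspond to Maurer--Cartan elements of $\Hom(C_{>0}(\mf a),\mf b)$.
\end{enumerate}

\subsection{The resolution}

Let $t$ be one of the two polynomials $0$ and $x^p$. In both cases
\begin{equation}\label{eq:t}
t'=0\,,\qquad t(0)=0\,.
\end{equation}
Let $s$ be an odd variable of degree $1$, and consider the dg Lie algebras
$$
\mf g^t=\mb F[x]\partial_x\oplus s\,\mb F[x]\partial_x
\quad\supset\quad
\mf g^t_{(0)}=x\,\mb F[x]\partial_x\oplus s\,\mb F[x]\partial_x\,,
$$
with the differential $sf\partial_x\mapsto tf\partial_x$.

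The coefficients of $\partial_x$ and $s\partial_x$ are cochains $\xi$ and $\sigma$ on $\mf g^t$, of degrees $1$ and $2$, with values in $\mb F[x]$. With a suitable choice of the sign of $\sigma$, they satisfy
\begin{equation}\label{eq:d}
d\xi=-\xi\xi'+t\sigma\,,\qquad d\sigma=\xi'\sigma-\xi\sigma'\,.
\end{equation}
We denote by $C^\bullet(\mf g^t_{(0)},\la)$ the cochain complex with the differential $d+\la\xi'(0)$, by $H^\bullet(\mf g^t_{(0)},\la)$ its cohomology, and by $C_\bullet(\mf g^t_{(0)},\la)$ the chain complex to which it is dual. For $t=x^p$, the projection $\mf g^t_{(0)}\to W_{(0)}$ is a quasi-isomorphism. Therefore
\begin{equation}\label{eq:res}
H^q(W_{(0)},\mb F_\la)\simeq H^q(\mf g^{t}_{(0)},\la)\,,\qquad t=x^p\,,\quad q<p-1\,.
\end{equation}

\section{Basic complexes}\label{sec:3}

In this section, we work in characteristic zero. We attach two complexes of differential polynomials to a dg Lie algebra given by differential operators, and compute their cohomology for $\mf g^0$.

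\subsection{Local dg Lie algebras}

\begin{definition}\label{def:local}
Let $V$ be a graded $\mb Q$-vector space in degrees $\ge0$, finite-dimensional in each degree. A \emph{local dg Lie algebra} is a dg Lie algebra structure on $\mf a=V[x]$ whose differential and bracket are differential operators with constant coefficients, together with a graded subspace $V'\subset V$ such that
$$
\mf a_{(0)}=\{a\in\mf a\mid a(0)\in V'\}
$$
is a dg subalgebra.
\end{definition}

The same formulas stably define dg Lie algebras over $\mb F$, which we denote by the same letters.

The \emph{basic complex} $\mc B=\mc B(\mf a)$ is the free graded commutative algebra on the symbols $\partial^iu$, where $i\ge0$ and $u$ runs over a homogeneous basis of the graded dual of $V[1]$. It carries the derivation $\partial$. Every $b\in\mc B$ defines a cochain $b(x)$ on $\mf a$ with polynomial values, and $(\partial b)(x)=b(x)'$. The Chevalley--Eilenberg differential induces a differential $d$ on $\mc B$, commuting with $\partial$. Let $\bar{\mc B}\subset\mc B$ be the subcomplex of polynomials with no constant term.

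Let $\mc B_{(0)}=\mc B_{(0)}(\mf a)$ be the quotient of $\mc B$ by the ideal generated by the undifferentiated symbols $u$ that vanish on $V'$. The restriction of $b(0)$ to $\mf a_{(0)}$ depends only on the class of $b$ in $\mc B_{(0)}$. This identifies $\mc B_{(0)}$ with the complex of those cochains on $\mf a_{(0)}$ that depend on a finite jet at the origin.

\begin{lemma}[cf.\ \cite{BKV99}]\label{lem:flat}
The\/ $\mb Q[\partial]$-module\/ $\bar{\mc B}$ is torsion-free, hence flat.
\end{lemma}
\begin{proof}
For $n\ge1$, its part of polynomial degree $n$ is a direct summand of $(V[1]^*)^{\otimes n}\otimes\mb Q[\partial_1,\dots,\partial_n]$, where $\partial$ acts as $\partial_1+\dots+\partial_n$.
\end{proof}

\begin{example}\label{ex:g}
The algebra $\mf g^0$ is the reduction of a local dg Lie algebra $\mf g$, with $V=\langle\partial_x,s\partial_x\rangle$ and $V'=\langle s\partial_x\rangle$. Its basic complex is generated by $\xi^{(i)}$ and $\sigma^{(i)}$ ($i\ge0$), with the differential \eqref{eq:d} for $t=0$, and $\mc B_{(0)}=\mc B/(\xi)$.
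\end{example}

For the rest of this section, $\mc B$ and $\mc B_{(0)}$ are those of Example \ref{ex:g}.

\subsection{The energy operator}

The \emph{energy operator} $E$ is the even derivation defined by
$$
E\,\xi^{(i)}=(i-1)\,\xi^{(i)}\,,\qquad E\,\sigma^{(i)}=(i-1)\,\sigma^{(i)}\,.
$$
We call its eigenvalues weights. For $\la\in\mb Z$, let $\mc B^\la\subset\mc B_{(0)}$ be the part of weight $\la$. It is finite-dimensional in each degree, and is preserved by the differential $d_\la=d+\la\xi'$.

Write $\mc B_{(0)}=\bigwedge(\xi')\otimes\mc N$, where $\mc N$ is generated by $\xi^{(i)}$ for $i\ge2$ and $\sigma^{(i)}$ for $i\ge0$. The algebra $\mc N$ is the graded dual of the direct sum over $j$ of the chain complexes of $L_1$ with coefficients in $S^jW_1$, where $i$-chains are placed in degree $i+2j$. Denote its differential by $d_{\mc N}$, and set $d_{\mc N}\xi'=0$.

\begin{lemma}\label{lem:energy}
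Let\/ $K$ be a field of characteristic zero and\/ $\la\in K$.
\begin{enumerate}[(a)]
\item If\/ $\la\notin\mb Z$, then the complex\/ $(\mc B_{(0)}\otimes K,d_\la)$ is acyclic.
\item If\/ $\la\in\mb Z$, then the inclusion\/ $\mc B^\la\subset(\mc B_{(0)},d_\la)$ is a quasi-isomorphism, and
$$
H(\mc B^\la)=\textstyle\bigwedge(\xi')\otimes H(\mc N)_\la\,.
$$
The Poincar\'e series of this space is\/ $(1+z)\,Q_\la(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiate \eqref{eq:d} $i$ times and set $\xi=0$. We get $d\xi'=0$. For the generators of $\mc N$, the terms that contain $\xi'$ are $(1-i)\,\xi'\xi^{(i)}$ and $(1-i)\,\xi'\sigma^{(i)}$, and the remaining terms give $d_{\mc N}$. Hence
$$
d_\la=d_{\mc N}+\xi'(\la-E)\,.
$$
The contraction $\iota=\partial/\partial\xi'$ anticommutes with $d_{\mc N}$, so we have Cartan's formula $d_\la\iota+\iota d_\la=\la-E$. Thus every weight space of weight different from $\la$ is acyclic, while $d_\la=d_{\mc N}$ in weight $\la$.
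\end{proof}

\subsection{Symmetric powers of the adjoint module}

\begin{lemma}\label{lem:cyclic}
The\/ $L_1$-module\/ $S^jW_1$ is generated by\/ $e_{-1}^j$.
\end{lemma}
\begin{proof}
In any fixed weight, the map $S^jW_1\to S^j(W_1/L_m)$ is bijective for large $m$. So it suffices to prove the claim for $S^j(W_1/L_m)$. The algebra $L_1$ acts nilpotently on $W_1/L_m$, hence the action integrates to a unipotent algebraic group. Since $[L_1,e_{-1}]=L_0$, the orbit of $e_{-1}$ is Zariski dense in the affine hyperplane $e_{-1}+L_0/L_m$. The submodule generated by $e_{-1}^j$ therefore contains $v^j$ for all $v$ in this hyperplane, and these powers span $S^j(W_1/L_m)$.
\end{proof}

\begin{proposition}\label{prop:Q}
We have
$$
Q_\la(z)=z^{-2\la}\quad\text{for }\la\le0\,,\qquad Q_1(z)=Q_2(z)=\frac{z}{1-z^2}\,.
$$
More precisely, $H_0(L_1,S^jW_1)$ is one-dimensional, of weight\/ $-j$; the space\/ $H_1(L_1,S^jW_1)_\la$ is one-dimensional for\/ $\la=1,2$; and there is no other homology of weight\/ $\le2$.
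\end{proposition}
\begin{proof}
Let $I$ be the kernel of the surjection $U(L_1)\to S^jW_1$, $u\mapsto u\cdot e_{-1}^j$, which maps weight $m$ to weight $m-j$. The dimension of $U(L_1)_m$ is the number of partitions of $m$. The dimension of $(S^jW_1)_{m-j}$ is the number of partitions of $m$ with at most $j$ parts. Hence
$$
I_m=0\quad(m\le j)\,,\qquad\dim I_{j+1}=1\,,\qquad\dim I_{j+2}=2\,.
$$
Since $I$ lies in the augmentation ideal, $H_0(L_1,S^jW_1)$ is spanned by $e_{-1}^j$, and
$$
H_i(L_1,S^jW_1)_\la\simeq H_{i-1}(L_1,I)_{\la+j}\,,\qquad i\ge1\,.
$$
In weights $\le j+2$, the chain complex of $L_1$ with coefficients in $I$ consists of $I_{j+1}$ and of the map $e_1\otimes I_{j+1}\to I_{j+2}$. This map is injective because $U(L_1)$ is a domain. The claim follows.
\end{proof}

\subsection{Cohomology of the basic complex}

\begin{proposition}[cf.\ \cite{GFF74,Kh16}]\label{prop:basic}
The cocycles
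$$
\xi\xi''(\sigma')^j\quad(j\ge1)\,,\qquad \xi\xi'\xi''(\sigma')^j\quad(j\ge0)\,,
$$
of degrees\/ $2j+2$ and\/ $2j+3$ respectively, form a basis of\/ $H(\bar{\mc B})$.
\end{proposition}
\begin{proof}
By \eqref{eq:d}, we have $d_{\mc N}\sigma=0$, $d_{\mc N}\xi''=0$ and $d_{\mc N}\sigma'=\xi''\sigma$. Hence $\gamma_j=\xi''(\sigma')^j$ is a cocycle of weight $1$ in $\mc N$. Suppose that $\gamma_j=d_{\mc N}R$. We may assume that $R$ is a polynomial in the $\sigma^{(i)}$, of degree $j$ and weight $1$. Then
$$
(j+1)\,\sigma R-(\sigma')^{j+1}
$$
is a nonzero $L_1$-invariant polynomial of degree $j+1$ and weight $0$. This contradicts the description of $H_0$ in Proposition \ref{prop:Q}. Thus $\gamma_j$ is not exact, and by the same proposition the $\gamma_j$ ($j\ge0$) form a basis of $H(\mc N)_1$.

Now consider the subcomplex $\xi\mc B\subset\bar{\mc B}$. Since $d(\xi b)=-\xi(db+\xi'b)$, it is a shift of $(\mc B_{(0)},d_1)$. By Lemma \ref{lem:energy}, its cohomology has the basis $\xi\gamma_j$, $\xi\xi'\gamma_j$ ($j\ge0$). The quotient $\bar{\mc B}/\xi\mc B$ is the augmentation ideal of $(\mc B_{(0)},d_0)$. As $Q_0=1$, its cohomology is spanned by $\xi'$. The connecting homomorphism sends $\xi'$ to $-\xi\xi''=-\xi\gamma_0$, which completes the proof.
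\end{proof}

\section{The comparison theorem}\label{sec:4}

Here we construct a dg Lie algebra of differential forms with values in a free Lie algebra, and compute its homology. We then show that it accounts for all the cohomology of $\mf g^t_{(0)}$ that does not come from jets at the origin.

\subsection{The free model}

For the moment, treat $t$ as an indeterminate with $\partial t=dt=0$. Adjoin $t$ and an odd symbol $dx$ of degree $1$ to the algebra $\mc B(\mf g)$, define $d$ by \eqref{eq:d}, and put $\mathbf d=d+dx\,\partial$. Then $\mathbf d^2=0$. The element
$$
c=\mathbf d\xi'=(dx-\xi)\,\xi''+t\sigma'
$$
is closed, and its first summand has square zero. Hence the elements
\begin{equation}\label{eq:ab}
a_j=t^{-j}c^{j+1}=t(\sigma')^{j+1}+(j+1)(dx-\xi)\,\xi''(\sigma')^j\,,\qquad b_j=\xi'a_j
\end{equation}
are polynomial in $t$, with integer coefficients. They satisfy
\begin{equation}\label{eq:rel}
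\begin{gathered}
\mathbf da_j=0\,,\qquad \mathbf db_j=t\,a_{j+1}\,,\\
a_ia_j=t\,a_{i+j+1}\,,\qquad b_ia_j=t\,b_{i+j+1}\,,\qquad b_ib_j=0\,.
\end{gathered}
\end{equation}
Set $\alpha_{2j+2}=a_j$ for $j\ge1$ and $\alpha_{2j+3}=b_j$ for $j\ge0$. Then $\alpha_m$ is defined for every $m\ge3$ and has degree $m$. For $t=1$, formulas \eqref{eq:rel} define a non-unital commutative dg algebra $A$ with the basis $\{\alpha_m\}$.

Let $(\mf f,\delta)$ be the Quillen construction on $A$. In other words, $\mf f$ is the free graded Lie algebra over $\mb Q$ on generators $v_m$ of degree $m$ ($m\ge2$), and $\delta$ is the unique differential for which
\begin{equation}\label{eq:tau}
\tau=\sum_{m\ge2}v_m\otimes\alpha_{m+1}
\end{equation}
satisfies the Maurer--Cartan equation in $\mf f\,\widehat\otimes\,A$. The linear part of $\delta$ sends $v_{2j+1}$ to $\pm v_{2j}$, and so is acyclic on the span of the generators. Filtering by the length of brackets, we conclude that $(\mf f,\delta)$ is acyclic.

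Every structure constant in \eqref{eq:rel} contains exactly one factor $t$. Consequently, for the elements \eqref{eq:ab},
\begin{equation}\label{eq:MC}
(t\delta+\mathbf d)\,\tau+\tfrac12[\tau,\tau]=0\,.
\end{equation}

We now return to characteristic $p$, with $t=0$ or $t=x^p$. Let $\Omega=\mb F[x]\oplus\mb F[x]\,dx$ be the de Rham algebra, where $dx$ has homological degree $-1$, and let $\Omega_{(0)}=x\,\mb F[x]\oplus\mb F[x]\,dx$. We stably define the dg Lie algebras
$$
\mf l^t=\mf f\otimes\Omega\quad\supset\quad\mf l^t_{(0)}=\mf f\otimes\Omega_{(0)}\,,\qquad\text{with the differential }\;t\delta+d_{\mathrm{dR}}\,.
$$
Substitute the cochains $\xi,\sigma$ on $\mf g^t$ into \eqref{eq:tau}. By \eqref{eq:t} and \eqref{eq:MC}, we get a Maurer--Cartan element, and hence a morphism of dg coalgebras $\Psi^t\colon C_\bullet(\mf g^t)\to C_\bullet(\mf l^t)$. On $\mf g^t_{(0)}$ both $\xi$ and $t$ vanish at the origin, so by \eqref{eq:ab} all $\alpha_m$ take values in $\Omega_{(0)}$. Thus $\Psi^t$ restricts to
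$$
\Psi^t\colon C_\bullet(\mf g^t_{(0)})\to C_\bullet(\mf l^t_{(0)})\,.
$$

The algebra $\mf l^0$ is the reduction of a local dg Lie algebra $\mf l$, with $V=\mf f\oplus\mf f\,dx$ and $V'=\mf f\,dx$. Since $\Psi^0$ is given by differential polynomials, it induces a morphism of dg algebras
$$
\psi\colon\mc B(\mf l)\to\mc B(\mf g)\,,\qquad(\psi b)(x)=b(x)\circ\Psi^0\,.
$$
It commutes with $\partial$ and descends to a map $\mc B_{(0)}(\mf l)\to\mc B_{(0)}(\mf g)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(a)]
\item The map\/ $\psi\colon\bar{\mc B}(\mf l)\to\bar{\mc B}(\mf g)$ is a quasi-isomorphism.
\item The unit\/ $\mb Q\to\mc B_{(0)}(\mf l)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter by polynomial degree and apply the formal Poincar\'e lemma over $\mb Q$. This proves (b), and shows that the map $C^\bullet(\mf f)\to\mc B(\mf l)$ given by evaluation at a point is a quasi-isomorphism, where $\mf f$ has zero differential. As $\mf f$ is free, its cohomology in positive degrees has a basis dual to the generators $v_m$. The map $\psi$ sends the class dual to $v_m$ to $\pm\alpha_{m+1}|_{t=dx=0}$. By \eqref{eq:ab}, these are nonzero multiples of the cocycles in Proposition \ref{prop:basic}.
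\end{proof}

\subsection{Homology of the free model}

\begin{proposition}\label{prop:model}
For\/ $t=x^p$, we have stably
$$
\sum_{q\ge0}\dim H_q\bigl(C_\bullet(\mf l^t_{(0)})\bigr)\,z^q=\frac{1-z}{1-z-z^2}\,.
$$
\end{proposition}
\begin{proof}
Let $\theta=x^{p-1}dx$ and $\mc H=t\,\mb F[t]\oplus\theta\,\mb F[t]$. As a complex of $\mb F[t]$-modules, $\Omega_{(0)}$ is the direct sum of the subalgebra $\mc H$, with zero differential, and of the contractible complexes $x^i\mb F[t]\to x^{i-1}dx\,\mb F[t]$ for $0<i<p$. Hence the inclusion of dg Lie algebras $(\mf f\otimes\mc H,t\delta)\subset\mf l^t_{(0)}$ is a quasi-isomorphism.

Let $\mf z=\Ker\delta$. Since $(\mf f,\delta)$ is acyclic, the homology of $(\mf f\otimes\mc H,t\delta)$ is $\mf z\,t\oplus\mf z\,\theta$. Choose a graded linear projection $\mf f\to\mf z$. Because $\mc H\cdot\mc H=t\mc H$, the resulting map
$$
\mf f\otimes\mc H\to\mf z\otimes(\mc H/t\mc H)=\mf z\,t\oplus\mf z\,\theta
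$$
kills all brackets and boundaries. It is therefore a quasi-isomorphism onto an abelian Lie algebra with zero differential. By Section \ref{sec:2.2}(i), the homology in question is $S(\mf z[1]\oplus\mf z)$.

Using acyclicity again, we have $\mf z[1]\oplus\mf z\simeq\mf f$ as graded spaces. By the PBW theorem, $S(\mf f)$ has the Poincar\'e series of the tensor algebra on the $v_m$, which is $(1-z^2-z^3-\cdots)^{-1}$.
\end{proof}

\subsection{Ultraproducts and the filtration by supports}\label{sec:4.3}

Fix a sequence of primes $p_\nu\to\infty$ and a non-principal ultrafilter on the set of indices $\nu$. Let $K$ be the ultraproduct of the fields $\mb F_{p_\nu}$; it has characteristic zero. Let $M_n$ be the ultraproduct of the rings $\mb F_{p_\nu}[x_1,\dots,x_n]$, with no bound on the degrees, and let $R_n=K[x_1,\dots,x_n]\subset M_n$.

\begin{theorem}[\cite{DS84}]\label{thm:DS}
The\/ $R_n$-module\/ $M_n$ is flat.
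\end{theorem}

It follows that $D_n=\Hom_K(M_n,K)$ is an injective $R_n$-module. Partial derivatives act on it by transposition. When the variables are called $y_1,\dots,y_k$, we put
$$
\Delta=\prod_ay_a\prod_{a<b}(y_a-y_b)\,,\qquad D_k^\circ=D_k[\Delta^{-1}]\,.
$$
By injectivity, $D_k^\circ$ is the quotient of $D_k$ by its $\Delta$-power torsion, and the partial derivatives act on it as well.

Let $\mf a$ be a local dg Lie algebra. Denote by $\mathbf C(\mf a)$ the $K$-dual of the degreewise ultraproduct of the complexes $C_\bullet(\mf a_{(0)})$ over $\mb F_{p_\nu}$. For $\mf a=\mf g$ and a sequence $\la_\nu\in\mb F_{p_\nu}$ with class $\la\in K$, define $\mathbf C(\mf g,\la)$ in the same way from $C_\bullet(\mf g^0_{(0)},\la_\nu)$. We write $\mathbf C$ for either complex, and in the second case we give $\mc B_{(0)}$ the differential $d_\la$. From now on, scalars in the basic complexes are extended to $K$.

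Given $b_1,\dots,b_k\in\bar{\mc B}$ and $b_0\in\mc B_{(0)}$, the product $b_1(y_1)\cdots b_k(y_k)\,b_0(0)$ is a cochain with values in $M_k$. Composing it with elements of $D_k$, we obtain a map of complexes
$$
\Theta_k\colon\Bigl(D_k\otimes_{K[\partial]^{\otimes k}}\bar{\mc B}^{\otimes k}\otimes\mc B_{(0)}\Bigr)_{S_k}\to\mathbf C\,,
$$
where the $a$-th copy of $\partial$ acts on $D_k$ as the transpose of $\partial/\partial y_a$. Let $F_k\mathbf C$ be the sum of the images of $\Theta_0,\dots,\Theta_k$, and let $F_{-1}\mathbf C=0$.

\begin{proposition}\label{prop:gr}
The subcomplex\/ $F_k\mathbf C$ contains all cochains of degree\/ $\le k$, and\/ $\Theta_k$ induces an isomorphism of complexes
\begin{equation}\label{eq:gr}
\Bigl(D_k^\circ\otimes_{K[\partial]^{\otimes k}}\bar{\mc B}^{\otimes k}\otimes\mc B_{(0)}\Bigr)_{S_k}\stackrel{\sim}{\longrightarrow}F_k\mathbf C/F_{k-1}\mathbf C\,.
\end{equation}
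\end{proposition}
\begin{proof}
Since $\Theta_k$ commutes with the differentials, this is a statement about graded vector spaces. Choose a homogeneous basis of $V$ that contains a basis of $V'$. The space $\mf a_{(0)}[1]^{\otimes n}$ is a direct sum, over $n$-tuples of basis vectors, of the spaces $x^{\mathbf e}\,\mb F[x_1,\dots,x_n]$, where $e_i=0$ if the $i$-th vector lies in $V'$ and $e_i=1$ otherwise. Finitely many tuples occur in each degree. Hence the $n$-linear part of $\mathbf C$ is the space of $S_n$-invariants in the direct sum of the modules
$$
D=\Hom_K(x^{\mathbf e}M_n,K)\,.
$$
Each of them is isomorphic to $D_n$, and so is injective over $R_n$.

Let $X_k\subset\mb A^n_K$ be the closed set of points whose coordinates take at most $k$ distinct nonzero values. Let $\Gamma_kD\subset D$ be the submodule of elements supported on $X_k$. These submodules define a filtration $\Gamma_k\mathbf C$. It is exhausted at $k=n$ on the $n$-linear part, and the image of $\Theta_k$ lies in $\Gamma_k\mathbf C$.

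For a map $\pi\colon\{1,\dots,n\}\to\{0,1,\dots,k\}$ whose image contains $1,\dots,k$, let $Y_\pi\simeq\mb A^k$ be the linear subspace given by $x_i=y_{\pi(i)}$, where $y_0=0$. The set $X_k\setminus X_{k-1}$ is the disjoint union of the sets $Y_\pi\cap\{\Delta\ne0\}$, where $\pi$ is taken up to the free action of $S_k$. An injective module over a Noetherian ring is a direct sum of injective hulls of modules $R_n/\mf p$, with $\mf p$ prime. Sorting the summands by $\mf p$, we get
\begin{equation}\label{eq:matlis}
\Gamma_kD/\Gamma_{k-1}D=\bigoplus_{\pi\bmod S_k}(\Gamma_{Y_\pi}D)[\Delta^{-1}]\,,
\end{equation}
where $\Gamma_{Y_\pi}$ denotes the elements supported on $Y_\pi$.

Fix $\pi$, and pick $i_a\in\pi^{-1}(a)$ for $a=1,\dots,k$. Take as coordinates on $\mb A^n$ the functions $y_a=x_{i_a}$, together with $w_i=x_i-y_{\pi(i)}$ for the remaining $i$. In these coordinates $Y_\pi=\{w=0\}$ and $\partial/\partial y_a=\sum_{\pi(i)=a}\partial_i$, where $\partial_i=\partial/\partial x_i$. For each $r$, Taylor's formula of order $r$ is valid for almost all $p_\nu$. It gives $M_n/(w)^rM_n=\bigoplus_{|\beta|<r}M_k\,w^\beta$, and therefore an isomorphism
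\begin{equation}\label{eq:taylor}
D_k\otimes_{K[\partial]^{\otimes k}}K[\partial_1,\dots,\partial_n]\stackrel{\sim}{\longrightarrow}\Gamma_{Y_\pi}D_n\,,\qquad
\phi\otimes T\mapsto\bigl(f\mapsto\phi((Tf)|_{Y_\pi})\bigr)\,.
\end{equation}
Inverting $\Delta$ replaces $D_k$ by $D_k^\circ$ here.

Next, pass from $D_n$ to $D$. The factors $x_i$ of $x^{\mathbf e}$ with $\pi(i)\ne0$ are invertible on $Y_\pi\cap\{\Delta\neq0\}$, so they have no effect. The factors with $\pi(i)=0$ are among the coordinates $w_i$. Their effect is to retain in \eqref{eq:taylor} only the monomials $T$ divisible by the corresponding $\partial_i$.

Finally, sum over $n$, over the tuples of basis vectors and over $\pi$, and symmetrize with respect to $S_n$. The arguments in $\pi^{-1}(a)$, for $a\ge1$, form a nonempty set and carry arbitrary derivatives; they contribute a copy of $\bar{\mc B}$. The arguments in $\pi^{-1}(0)$ form a possibly empty set, and those outside $V'$ carry at least one derivative; they contribute $\mc B_{(0)}$. By \eqref{eq:matlis} and \eqref{eq:taylor}, the map $\Theta_k$ thus identifies the left side of \eqref{eq:gr} with $\Gamma_k\mathbf C/\Gamma_{k-1}\mathbf C$. By induction on $k$ we get $F_k\mathbf C=\Gamma_k\mathbf C$. Since a cochain of degree $m$ has at most $m$ arguments, this completes the proof.
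\end{proof}

\subsection{Comparison of the two complexes}

Let $\la\in\mb Z$. By \eqref{eq:t}, evaluation at the origin is a map of complexes from the reduction of $(\mc B^\la,d_\la)$ to $C^\bullet(\mf g^t_{(0)},\la)$, for both values of $t$. So we have stably a map of complexes
\begin{equation}\label{eq:Phi}
C^\bullet(\mf l^t_{(0)})\otimes\mc B^\la\to C^\bullet(\mf g^t_{(0)},\la)\,,\qquad\gamma\otimes b\mapsto(\gamma\circ\Psi^t)\cdot b(0)\,.
\end{equation}
As $\mc B^\la$ is finite-dimensional in each degree, \eqref{eq:Phi} is the transpose of a chain map
$$
\Phi^t\colon C_\bullet(\mf g^t_{(0)},\la)\to C_\bullet(\mf l^t_{(0)})\otimes(\mc B^\la)^*\,.
$$

\begin{theorem}\label{thm:comp}
Let\/ $t=0$ or\/ $t=x^p$.
\begin{enumerate}[(a)]
\item For every\/ $\la\in\mb Z$, the map\/ $\Phi^t$ is stably a quasi-isomorphism.
\item For every\/ $q$ there is an integer\/ $N$ with the following property. If\/ $p>N$, and\/ $\la\in\mb F$ is not the residue of an integer in\/ $[-N,N]$, then\/ $H^q(\mf g^t_{(0)},\la)=0$.
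\end{enumerate}
\end{theorem}
\begin{proof}
We first reduce to the case $t=0$. Define the \emph{level} of a chain on $\mf g^t$ as the number of factors $s$, and the level of a monomial in $\mc B^\la$ as the number of factors $\sigma^{(i)}$. Give $v_{2j+1}$ and $v_{2j+2}$ the level $j$. By \eqref{eq:rel}, $\delta$ lowers the level by one. In the differentials and in $\Phi^t$, the terms that do not involve $t$ preserve the level, and all the other terms lower it. The level is bounded in each degree. Hence $\Phi^0$ is the associated graded of $\Phi^t$ for a degreewise finite filtration, and it is enough to consider $t=0$.

Suppose that (a) fails. Then the cone of $\Phi^0$ has nonzero homology in some fixed degree for a sequence of primes $p_\nu\to\infty$. We apply Section \ref{sec:4.3} to this sequence. Ultraproducts and duality are exact, so the map
\begin{equation}\label{eq:bigPhi}
\mathbf C(\mf l)\otimes\mc B^\la\to\mathbf C(\mf g,\la)
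\end{equation}
induced by \eqref{eq:Phi} is not a quasi-isomorphism.

On the other hand, $\Psi^0$ is a morphism of coalgebras, so \eqref{eq:bigPhi} intertwines the maps $\Theta_k$. Hence it preserves the filtrations $F_k$. On the graded pieces \eqref{eq:gr}, it is induced by the identity of $D_k^\circ$, by $k$ copies of $\psi\colon\bar{\mc B}(\mf l)\to\bar{\mc B}(\mf g)$, and by
$$
\mc B_{(0)}(\mf l)\otimes\mc B^\la\to\bigl(\mc B_{(0)}(\mf g),d_\la\bigr)\,,\qquad b'\otimes b\mapsto\psi(b')\,b\,.
$$
The last map is a quasi-isomorphism by Lemmas \ref{lem:energy}(b) and \ref{lem:local}(b). By Lemmas \ref{lem:flat} and \ref{lem:local}(a), the cone of $\psi$ is an acyclic complex of torsion-free modules over the principal ideal domain $K[\partial]$. Its cycles are torsion-free too, so it remains acyclic after tensoring with any complex of $K[\partial]$-modules. We can therefore replace the factors $\bar{\mc B}(\mf l)$ by $\bar{\mc B}(\mf g)$ one at a time. Taking $S_k$-coinvariants is exact over $K$. Thus \eqref{eq:bigPhi} is a quasi-isomorphism on every graded piece. The filtration is finite in each degree, so \eqref{eq:bigPhi} is a quasi-isomorphism. This contradiction proves (a).

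Suppose that (b) fails. Then there are primes $p_\nu>\nu$ and elements $\la_\nu\in\mb F_{p_\nu}$ such that $H^q(\mf g^0_{(0)},\la_\nu)\ne0$ and $\la_\nu$ is not the residue of an integer in $[-\nu,\nu]$. The class $\la\in K$ of this sequence is not an integer, and $H^q(\mathbf C(\mf g,\la))\ne0$. But by Lemma \ref{lem:energy}(a) the factor $\mc B_{(0)}$ in \eqref{eq:gr} is acyclic, so all the graded pieces of $\mathbf C(\mf g,\la)$ are acyclic. This contradiction proves (b).
\end{proof}

\section{Computations of cohomology}\label{sec:5}

We now combine Theorem \ref{thm:comp} with the calculations of Sections \ref{sec:3} and \ref{sec:4}. Recall the series $Q_\la$ and $P_\la$ defined by \eqref{eq:Q} and \eqref{eq:P}.

\subsection{Cohomology with coefficients in tensor densities}

\begin{theorem}\label{thm:main}
For every\/ $q\ge0$, there exist integers\/ $N$ and\/ $p_0>2N$ such that the following holds for all primes\/ $p>p_0$.
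\begin{enumerate}[(a)]
\item If\/ $\la\in\mb Z$ and\/ $|\la|\le N$, then\/ $\dim H^q(W,\mc F_\la)$ is the coefficient of\/ $z^q$ in
$$
P_\la(z)=\frac{(1+z)^2(1-z)}{1-z-z^2}\,Q_\la(z)\,.
$$
\item For all other\/ $\la\in\mb F_p$, we have\/ $H^q(W,\mc F_\la)=0$.
\end{enumerate}
Moreover, the coefficient of\/ $z^q$ in\/ $P_\la(z)$ vanishes for\/ $|\la|>N$.
\end{theorem}
\begin{proof}
Fix $\la\in\mb Z$. By \eqref{eq:res}, Theorem \ref{thm:comp}(a), Proposition \ref{prop:model} and Lemma \ref{lem:energy}(b), we have stably
\begin{equation}\label{eq:stab}
\sum_{m\ge0}\dim H^m(W_{(0)},\mb F_\la)\,z^m=\frac{1-z}{1-z-z^2}\,(1+z)\,Q_\la(z)\,.
\end{equation}
Lemma \ref{lem:shapiro} contributes one more factor $1+z$. So the formula in (a) holds for this $\la$ and all but finitely many $p$.

Choose $N>q+1$ so that Theorem \ref{thm:comp}(b) holds in all degrees $\le q$. Then (b) follows from \eqref{eq:res} and Lemma \ref{lem:shapiro}. Now choose $p_0>2N$ so that the formula in (a) holds for the finitely many $\la\in[-N,N]$ and all $p>p_0$. For the last claim, fix an integer $\la$ with $|\la|>N$, and compare this formula with (b) for a large prime $p$.
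\end{proof}

Proposition \ref{prop:Q} makes the answer explicit for all weights $\la\le2$.

\begin{corollary}\label{cor:closed}
We have
$$
P_\la(z)=\frac{z^{-2\la}(1+z)^2(1-z)}{1-z-z^2}\quad\text{for }\la\le0\,,\qquad P_1(z)=P_2(z)=\frac{z(1+z)}{1-z-z^2}\,.
$$
\end{corollary}

\begin{remark}\label{rem:low}
By \eqref{eq:gon} and Lemma \ref{lem:cyclic},
$$
Q_\la(z)\equiv\delta_{\la,0}+(\delta_{\la,1}+\delta_{\la,2})\,z+(\delta_{\la,-1}+\delta_{\la,5}+\delta_{\la,7})\,z^2\pmod{z^3}\,.
$$
Hence, for large $p$, the space $H^2(W,\mc F_\la)$ is nonzero exactly for $\la=-1,0,1,2,5,7$, with dimensions $1,2,2,2,1,1$. For $\la=-1$ we recover the one-dimensional space of infinitesimal deformations of \cite{DK80,V08}.
\end{remark}

\subsection{Adjoint and coadjoint cohomology}

\begin{corollary}\label{cor:fib}
For every\/ $q\ge1$ and all sufficiently large primes\/ $p$, we have{\rm:}
\begin{enumerate}[(a)]
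\item $\dim H^q(W,W)=F_{q-1}+\delta_{q,3}${\rm;}
\item $\dim H^q(W,W^*)=F_{q+1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $W\simeq\mc F_{-1}$ and $W^*\simeq\mc F_2$. By Corollary \ref{cor:closed},
$$
P_{-1}(z)=\frac{z^2}{1-z-z^2}+z^3\,,\qquad P_2(z)=\frac{1}{1-z-z^2}-1\,.
$$
It remains to recall that $(1-z-z^2)^{-1}=\sum_{m\ge0}F_{m+1}z^m$.
\end{proof}

The first values are as follows:
$$
\begin{array}{c|ccccccccc}
q&0&1&2&3&4&5&6&7&8\\ \hline
\dim H^q(W,W)&0&0&1&2&2&3&5&8&13\\
\dim H^q(W,W^*)&0&1&2&3&5&8&13&21&34
\end{array}
$$

\subsection{Cohomology of the nilpotent subalgebra}

The last consequence is the modular counterpart of Goncharova's theorem for $W_{(1)}$.

\begin{corollary}\label{cor:nil}
For every\/ $q$ and all sufficiently large\/ $p$, the dimension of\/ $H^q(W_{(1)},\mb F)$ is independent of\/ $p$. It is the coefficient of\/ $z^q$ in
$$
\frac{1-z}{1-z-z^2}\,\sum_{\la\in\mb Z}Q_\la(z)\,,
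$$
to which only finitely many\/ $\la$ contribute.
\end{corollary}
\begin{proof}
We have $W_{(0)}=\mb Fe_0\ltimes W_{(1)}$, and $e_0=x\partial_x$ acts diagonalizably on the cochains of $W_{(1)}$, with eigenvalues in $\mb F$. By the Hochschild--Serre spectral sequence, the Poincar\'e series of $H^\bullet(W_{(0)},\mb F_\la)$ is $1+z$ times that of the $(-\la)$-eigenspace of $e_0$ in $H^\bullet(W_{(1)},\mb F)$. Now sum over $\la\in\mb F$, using \eqref{eq:res}, \eqref{eq:stab} and Theorem \ref{thm:comp}(b). The finiteness follows from the last claim of Theorem \ref{thm:main}, applied in degrees $\le q$.
\end{proof}

\begin{thebibliography}{BDSK20}

\bibitem[BDSK20]{BDSK20}
B.~Bakalov, A.~De Sole and V.~G.~Kac,
\emph{Computation of cohomology of Lie conformal and Poisson vertex algebras},
Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~50.

\bibitem[BKV99]{BKV99}
B.~Bakalov, V.~G.~Kac and A.~A.~Voronov,
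\emph{Cohomology of conformal algebras},
Comm. Math. Phys. \textbf{200} (1999), 561--598.

\bibitem[BS77]{BS77}
R.~Bott and G.~Segal,
\emph{The cohomology of the vector fields on a manifold},
Topology \textbf{16} (1977), 285--298.

\bibitem[Ch41]{Ch41}
H.-J.~Chang,
\emph{\"Uber Wittsche Lie-Ringe},
Abh. Math. Sem. Univ. Hamburg \textbf{14} (1941), 151--184.

\bibitem[DS84]{DS84}
L.~van den Dries and K.~Schmidt,
\emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach},
Invent. Math. \textbf{76} (1984), 77--91.

\bibitem[Dz85]{Dz85}
A.~S.~Dzhumadil'daev,
\emph{Abelian extensions of modular Lie algebras},
Algebra and Logic \textbf{24} (1985).

\bibitem[Dz90]{Dz90}
A.~S.~Dzhumadil'daev,
\emph{Cohomology of truncated coinduced representations of Lie algebras of positive characteristic},
Math. USSR-Sb. \textbf{66} (1990), 461--473.

\bibitem[DK80]{DK80}
A.~S.~Dzhumadil'daev and A.~I.~Kostrikin,
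\emph{Deformations of the Lie algebra $W_1(m)$},
Proc. Steklov Inst. Math. \textbf{148} (1980), 143--158.

\bibitem[FS91]{FS91}
R.~Farnsteiner and H.~Strade,
\emph{Shapiro's lemma and its consequences in the cohomology theory of modular Lie algebras},
Math. Z. \textbf{206} (1991), 153--168.

\bibitem[F86]{F86}
D.~B.~Fuks,
\emph{Cohomology of infinite-dimensional Lie algebras},
Consultants Bureau, New York, 1986.

\bibitem[GFF74]{GFF74}
I.~M.~Gelfand, B.~L.~Feigin and D.~B.~Fuks,
\emph{Cohomologies of the Lie algebra of formal vector fields with coefficients in its adjoint space and variations of characteristic classes of foliations},
Funct. Anal. Appl. \textbf{8} (1974), 99--112.

\bibitem[GF69]{GF69}
I.~M.~Gelfand and D.~B.~Fuks,
\emph{Cohomologies of Lie algebra of tangential vector fields of a smooth manifold},
Funct. Anal. Appl. \textbf{3} (1969), 194--210.

\bibitem[Go73]{Go73}
L.~V.~Goncharova,
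\emph{The cohomologies of Lie algebras of formal vector fields on the line},
Funct. Anal. Appl. \textbf{7} (1973), 91--97.

\bibitem[Ha76]{Ha76}
A.~Haefliger,
\emph{Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 503--532.

\bibitem[HK23]{HK23}
B.~Hennion and M.~Kapranov,
\emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras},
J. Amer. Math. Soc. \textbf{36} (2023), 311--396.

\bibitem[Kh16]{Kh16}
A.~Khoroshkin,
\emph{Characteristic classes of flags of foliations and Lie algebra cohomology},
Transform. Groups \textbf{21} (2016), 479--518; arXiv:1303.1889.

\bibitem[Mi01]{Mi01}
D.~V.~Millionshchikov,
\emph{Cohomology of nilmanifolds and Goncharova's theorem},
Russian Math. Surveys \textbf{56} (2001), 758--759.

\bibitem[Q69]{Q69}
D.~Quillen,
\emph{Rational homotopy theory},
Ann. of Math. (2) \textbf{90} (1969), 205--295.

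\bibitem[Ts81]{Ts81}
T.~Tsujishita,
\emph{Continuous cohomology of the Lie algebra of vector fields},
Mem. Amer. Math. Soc. \textbf{34} (1981), no.~253.

\bibitem[V08]{V08}
F.~Viviani,
\emph{Infinitesimal deformations of restricted simple Lie algebras I},
J. Algebra \textbf{320} (2008), 4102--4131.

\end{thebibliography}

\end{document}
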